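# Monotone growth of the support of the capacity-achieving distribution for the amplitude-constrained Gaussian channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The distribution on a bounded interval that conveys the most information through Gaussian noise has been known since 1971 to be discrete. How its support changes as the interval widens has been described mainly by computation. We prove that the number of mass points never decreases, that it rises by exactly one at each of a sequence of thresholds, and that every change takes place at the origin. This settles a conjecture of Sharma and Shamai. The result holds in every dimension, with spheres in place of pairs of points, and for Rényi capacities of every finite positive order. As a by-product, optimality reduces to finitely many equations and a single inequality.

## 1. Introduction

The Gaussian channel with bounded input is one of the oldest models in information theory. Its optimal input is also the prior that maximizes the expected information about a bounded normal mean (Bernardo, 1979; Berger, Bernardo and Mendoza, 1989). Computations show a regular pattern as the bound is relaxed: a point appears at the origin, splits in two, and leaves room for the next point. Here we prove that this pattern continues forever and that the support changes in no other way.

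Let $Y=\theta+\varepsilon$, where $\varepsilon$ is standard normal in $\mathbb R^d$ and $\theta$ is independent of $\varepsilon$, with a law $\Pi$ carried by the ball $\{|\theta|\le A\}$. For $\beta>0$, write
$$H_\beta(\Pi)=\frac{1}{1-\beta}\log\int p_Y^{\beta}\quad(\beta\ne1),\qquad H_1(\Pi)=-\int p_Y\log p_Y ,$$
where $p_Y$ is the density of $Y$. The mutual information between $\theta$ and $Y$ is $H_1(\Pi)$ minus a constant. The maximizer $\Pi_A$ of $H_\beta$ is unique and spherically symmetric. Let $N(A)$ be the number of points in which a line through the origin meets its support. A sphere thus counts twice and the origin once, and for $d=1$, $N(A)$ is the number of mass points.

All the work recalled in this paragraph concerns $\beta=1$. Smith (1971) proved that $N(A)$ is finite for $d=1$. Shamai and Bar-David (1995) and Rassouli and Clerckx (2016) did so in higher dimensions. Sharma and Shamai (2010) located the first transition for $d=1$, at $A\approx1.67$. From numerical evidence they conjectured that the support gains at most one point at a time, always at the origin. Dytso, Al, Poor and Shamai (2019) characterized the first transition in every dimension. Dytso, Yagli, Poor and Shamai (2020) introduced zero counting to the problem, and for $d=1$ they placed $N(A)$ between multiples of $A$ and $A^2$. Wang, Barletta and Dytso (2025) raised the lower bound to order $A\sqrt{\log A}$, while the calculations of Abbott and Machta (2019) suggest order $A^{4/3}$.

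Bounds of this kind do not prevent points from merging, disappearing, or being created away from the origin. To our knowledge, neither the conjecture nor the monotonicity of $N(A)$ has been proved, in any dimension.

Our plan resembles the analysis of the generalized extreme value likelihood by Zhang and Shaby (2020). They slice the parameter space, use the determinantal inequality of Seitz (1936) to count the roots of the score equation on each slice, and follow the maximizer across slices by implicit differentiation. Our slices are indexed by $A$, and we need the Seitz inequality for determinants of every order. The proof has two steps:

**(I)** On each slice we count the zeros of the score function. The count leaves room for just one zero beyond those that the support requires, and that zero can only be at the origin.

**(II)** On a slice where the extra zero is present, we differentiate the score equations and show that the transition is always crossed in the direction of a larger support.

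**Theorem 1.1 (Growth of the support).** *For every $d\ge1$ and $\beta>0$ there is a sequence $0=A_1<A_2<A_3<\cdots$, tending to infinity, such that*
$$N(A)=n\quad\text{if and only if}\quad A_{n-1}<A\le A_n\qquad(n\ge2).$$
*The outermost sphere has radius $A$, and all radii and masses are smooth functions of $A$ between consecutive thresholds. As $A$ increases through $A_n$:*

- *if $n$ is even, an atom appears at the origin, with mass starting from zero;*
- *if $n$ is odd, the atom at the origin becomes a sphere, with radius starting from zero.*

*All other spheres persist, with continuous radii and masses.*

**Remark 1.** The case $d=\beta=1$ contains the conjecture of Sharma and Shamai. Observing $\ell$ independent copies of $Y$ given $\theta$ amounts to replacing $A$ by $A\sqrt\ell$. Hence the number of support points of the most informative prior is nondecreasing in the sample size.

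**Remark 2.** A positive power of a Gaussian density is proportional to a Gaussian density. After a rescaling of $A$, the theorem therefore describes the input that attains the Rényi capacity of order $1/\beta$. For $\beta=1+\rho>1$, this input maximizes the function $E_0(\rho)$ of Gallager (1965).

Section 2 puts the problem in radial form and states the determinantal inequality. Section 3 compares dimensions $d$ and $d+2$, which is the main ingredient of Step (II). Section 4 carries out the two steps. The longer proofs are in the appendices.

## 2. Preliminaries

### 2.1. The objective function and its slices

The functional $H_\beta$ is weakly continuous, and it is an increasing function of a strictly concave functional of $p_Y$. Since Gaussian convolution is injective, $\Pi_A$ exists and is unique. It is therefore invariant under orthogonal maps.

Put $\nu=d/2$, $a=A^2/2$, $t=|\theta|^2/2$ and $s=|y|^2/2$, and define
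$$k(z)=\sum_{n\ge0}\frac{\Gamma(\nu)\,z^n}{n!\,\Gamma(n+\nu)},\qquad K(t,s)=e^{-t-s}k(ts),\qquad m(ds)=\frac{s^{\nu-1}\,ds}{\Gamma(\nu)} .$$
If $\theta$ is uniform on a sphere, then $p_Y(y)=(2\pi)^{-\nu}K(t,s)$. The image of $(2\pi)^{-\nu}dy$ is $m$. Writing $K\sigma(s)=\int K(t,s)\,\sigma(dt)$, we have
$$Km=1,\qquad zk''+\nu k'=k,\qquad e^{-t-s}\le K(t,s)\le e^{-(\sqrt t-\sqrt s)^2}. \tag{2.1}$$

It is convenient to leave the total mass free. Let
$$f(u)=\frac{u^{\beta-1}-1}{1-\beta},\qquad F(u)=\int_0^u f,\qquad \Phi(G)=\int F(KG)\,dm,$$
with $f(u)=-\log u$ when $\beta=1$. For a probability measure $G$, direct calculation shows that $c\mapsto\Phi(cG)$ is largest at $c=(2\pi)^{-\nu}e^{H_\beta}$, where its value is $c/\beta$. Consequently $\Phi$ has a unique maximizer $G_a$ on the *slice* of finite nonnegative measures on $[0,a]$. After normalization, $G_a$ is the law of $|\theta|^2/2$ under $\Pi_A$.

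To a nonzero, compactly supported $G\ge0$ we attach
$$p=KG,\qquad U(t)=\int K(t,s)f(p(s))\,m(ds),\qquad \omega=-f'(p)=p^{\beta-2}.$$
We call $U$ the *score function*. By (2.1), $C^{-1}e^{-s}\le p(s)\le Ce^{-s+C\sqrt s}$, so the integrands involved decay exponentially in $s$. Thus $U$ is entire. Together with its derivatives, it depends continuously on $G$ among nonzero measures on a bounded interval, and smoothly on the locations and masses of finitely many atoms.

**Proposition 2.1.** *The function $U$ is positive for all large $t$. A nonzero measure $G$ in the slice equals $G_a$ if and only if*
$$U\le0\ \text{ on }[0,a],\qquad U=0\ \text{ on the support of }G. \tag{2.2}$$
*The map $a\mapsto G_a$ is weakly continuous on $[0,\infty)$.*

*Proof.* The function $f(p(s))$ is bounded below and exceeds a positive constant for large $s$. The probability measure $K(t,s)m(ds)$ escapes to infinity with $t$, which gives the first claim.

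The derivative of the concave functional $\Phi$ in a direction $\sigma$ is $\int U\,d\sigma$. Taking $\sigma=\delta_t$ and $\sigma=\pm G$ shows that (2.2) is necessary, and concavity shows that it is sufficient.

For bounded $a$, the mass of $G_a$ is bounded away from $0$ and $\infty$. Any weak limit of $G_{a'}$ as $a'\to a$ satisfies (2.2), so it equals $G_a$. ∎

### 2.2. A determinantal inequality

Let $Z(g)$ be the number of zeros of $g$ in $[0,\infty)$, counted with multiplicity. We call $\sigma$ *admissible* if it is the sum of a signed measure $\sigma_0$ with $K|\sigma_0|<\infty$ everywhere and finitely many multiples of derivative evaluations $g\mapsto g'(x)$. For a polynomial $Q$, set $(Q\sigma)(g)=\sigma(Qg)$.

A *list* is a tuple $\mathbf x=(x_1\le\dots\le x_n)$ in $[0,\infty)$ in which no value occurs more than twice. Its $j$th functional is $g\mapsto g(x_j)$ at a first occurrence and $g\mapsto g'(x_j)$ at a second. Define
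$$M(t,t')=\int K(t,s)K(t',s)\,\omega(s)\,m(ds).$$
For two lists of equal length, $M[\mathbf y,\mathbf x]$ is the matrix whose $(i,j)$ entry applies the $i$th functional of $\mathbf y$ to the first argument of $M$ and the $j$th functional of $\mathbf x$ to the second.

**Proposition 2.2.** *The following hold for every real $\nu>0$.*

**(A)** *Let $\sigma$ be admissible, and let $Q$ be a polynomial of degree $n$ with all its roots in $[0,\infty)$. If $Q\sigma$ is a nonzero measure of one sign, then $Z(K\sigma)\le n$.*

**(B)** *If $g\not\equiv0$ is continuous on $(0,\infty)$, changes sign at most $n$ times, and $gm$ is admissible, then $Z(K(gm))\le n$.*

**(C)** *If $\sigma$ is a nonzero combination of the functionals of a list of length $n$, then $Z(K\sigma)\le n-1$. Moreover, $\det M[\mathbf y,\mathbf x]>0$ for any two lists of equal length.*

*Proof.* See Appendix A. ∎

**Remark 3.** These are classical variation-diminishing properties (Karlin, 1968). We include a proof because multiplicities at the endpoint $0$ matter below. For $2\times2$ determinants, (C) is a strict, integral form of the Seitz inequality.

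For $x\in\mathbf x$ and $y\in\mathbf y$, let $\mathbf x-x$ and $\mathbf y-y$ be the lists with one occurrence removed, and put
$$\mu(x,y)=\frac{\det M[\mathbf y-y,\mathbf x-x]}{\det M[\mathbf y,\mathbf x]}>0 .$$
Suppose that $g=M\sigma$, where $\sigma$ has coefficients $b_j$ on the functionals of $\mathbf x$. Let $g_i$ be the value of the $i$th functional of $\mathbf y$ on $g$. If $j$, and every $i$ with $g_i\ne0$, is the position of a last occurrence, then Cramer's rule gives
$$b_j=\sum_i(-1)^{i+j}\mu(x_j,y_i)\,g_i . \tag{2.3}$$

## 3. Comparison of dimensions $d$ and $d+2$

The original problem is unchanged when the ball is translated. Translation destroys spherical symmetry, but it leaves a trace in the radial problem. Define
$$K^+(t,s)=e^{-t-s}k'(ts),\qquad M^+(t,t')=\int K^+(t,s)K^+(t',s)\,\omega(s)\,s\,m(ds).$$
Up to constant factors, these are $K$ and $M$ with $\nu$ replaced by $\nu+1$ and with the same $\omega$. Hence Proposition 2.2 and (2.3) apply to $M^+$. We write $\mu^+$ for the corresponding ratios.

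**Lemma 3.1.** *If $G=\sum_j w_j\delta_{t_j}$, then*
$$U'(t)=\sum_j w_j\left\{\nu M^+(t,t_j)+t_j\,\partial_2M^+(t,t_j)\right\}. \tag{3.1}$$

*Proof.* The differential equation in (2.1) gives $-\partial_sK=\nu K^++t\,\partial_tK^+$. By symmetry, $-\partial_tK=s^{1-\nu}\partial_s(s^\nu K^+)$. Integration by parts with the second identity yields
$$U'(t)=-\int K^+(t,s)\,\omega(s)\,p'(s)\,s\,m(ds).$$
Now use the first identity to evaluate $p'$. ∎

To make use of (3.1), we must compare the inverses of $M^+$ and $M$ entry by entry.

**Proposition 3.2.** *Let $d\ge1$, and let $\mathbf x,\mathbf y$ be lists of equal length. For all positive $x\in\mathbf x$ and $y\in\mathbf y$,*
$$\sqrt{xy}\;\mu(x,y)\le\mu^+(x,y).$$

*Proof.* See Appendix B. ∎

The inequality was suggested by the interpretation of determinants through non-colliding paths (Karlin and McGregor, 1959) and by monotone couplings of such paths (Corwin and Hammond, 2014). Our proof uses a minimum principle instead.

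## 4. Proof of Theorem 1.1

### 4.1. Step (I) and its proof

Let $G\ge0$ have finite support. Denote its positive atoms by $t_1<\dots<t_J$ and their masses by $w_1,\dots,w_J$. Put $\kappa=1$ if the origin is an atom and $\kappa=0$ otherwise. The *index* of $G$ is $N=2J+\kappa$, so the index of $G_a$ is $N(A)$. The *score equations* are
$$t_J=a,\qquad U=0\ \text{ at every atom},\qquad U'(t_j)=0\quad(1\le j<J). \tag{4.1}$$

**Proposition 4.1 (Step (I)).** *Let $a>0$.*

**(A)** *The measure $G_a$ has finite support and satisfies (4.1). The only positive zeros of $U$ are $t_1,\dots,t_J$, with $U''(t_j)<0$ for $j<J$ and $U'(a)>0$. One of the following holds:*

- *$U^{(\kappa)}(0)<0$, in which case we call $a$ regular;*
- *$U^{(\kappa)}(0)=0$ and $U^{(\kappa+1)}(0)<0$, in which case we call $a$ critical.*

**(B)** *Conversely, a finitely supported $G\ge0$ that satisfies (4.1) and $U^{(\kappa)}(0)\le0$ equals $G_a$.*

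*Proof.* Let $G\ge0$ be any nonzero finitely supported measure, and put $Q(s)=s^\kappa\prod_j(s-t_j)^2$. Then $1-p=K(m-G)$ and $Q(m-G)=Qm\ge0$. Proposition 2.2(A) gives $Z(1-p)\le N$. Since $f(p)$ has the sign of $1-p$, Proposition 2.2(B) gives
$$Z(U)\le N. \tag{4.2}$$

(A) The score function of $G_a$ is entire and not identically zero, so the support is finite by (2.2). The function $U$ is negative just to the left of $a$ and positive at infinity. Its zeros in $[a,\infty)$ therefore have odd total multiplicity. Each zero in $(0,a)$ has even multiplicity.

If $a$ were not an atom, there would be at least $\kappa+2J+1$ zeros, contradicting (4.2). So $t_J=a$, and the atoms account for $\kappa+2(J-1)+1=N-1$ zeros. By parity, any further multiplicity in $(0,\infty)$ would add at least two. Hence $t_1,\dots,t_{J-1}$ are double zeros, $a$ is a simple zero, and there are no other positive zeros. The multiplicity at the origin is $\kappa$ or $\kappa+1$. The stated signs follow from $U\le0$ on $[0,a]$.

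(B) Equations (4.1) supply $N-1$ zeros, of which $2J-1$ are positive. If $U^{(\kappa)}(0)=0$, the last zero allowed by (4.2) is at the origin. If $U^{(\kappa)}(0)<0$, the number of positive zeros is odd, so it is again $2J-1$. In both cases $U$ changes sign only at $a$. It is positive at infinity, so (2.2) holds. ∎

We next follow the solution across slices. Fix $a_0>0$, and keep the values of $J$ and $\kappa$ that belong to $G_{a_0}$. Regard $\Phi$ as a function of all the masses and of $t_1,\dots,t_{J-1}$, with $t_J=a$. Its stationarity equations are (4.1). At $G_{a_0}$, its second variation is
$$-\int(\delta p)^2\,\omega\,dm+\sum_{j<J}w_jU''(t_j)(\delta t_j)^2,$$
where $\delta p$ is the first variation of $p$. This form is negative definite, by Propositions 2.2(C) and 4.1(A).

The implicit function theorem now gives a smooth, locally unique branch $\tilde G_a$ of solutions of (4.1) through $G_{a_0}$, all of the same index. Let $\tilde U_a$ be the score function of $\tilde G_a$, and set
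$$\gamma(a)=\tilde U_a^{(\kappa)}(0).$$
By Proposition 4.1, for $a$ near $a_0$,
$$\tilde G_a=G_a\quad\text{if and only if}\quad\gamma(a)\le0 . \tag{4.3}$$

### 4.2. Step (II) and its proof

**Proposition 4.2 (Step (II)).** *If $a_0$ is critical, then $\gamma'(a_0)>0$.*

*Proof.* A dot denotes differentiation along the branch at $a_0$, so $\dot t_J=1$. By Proposition 4.1(A), the numbers
$$c_0=-U^{(\kappa+1)}(0),\qquad c_i=-U''(t_i)\quad(1\le i<J),\qquad c_J=U'(a_0)$$
are positive. Consider the two lists of length $N$
$$\mathbf x=(\underbrace{0}_{\kappa\text{ times}},t_1,t_1,\dots,t_J,t_J),\qquad \mathbf y=(\underbrace{0}_{\kappa+1\text{ times}},t_1,t_1,\dots,t_{J-1},t_{J-1},t_J).$$

Differentiating the definition of $U$ gives $-\dot U=M\dot G$. Here $\dot G$ is a combination of the functionals of $\mathbf x$, with coefficient $w_j\dot t_j$ in position $\kappa+2j$. By Lemma 3.1, $U'=M^+\sigma$ for another such combination $\sigma$, with coefficient $w_jt_j$ in that position.

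The values of the functionals of $\mathbf y$ on $-\dot U$ come from differentiating (4.1). Their values on $U'$ come from (4.1) and criticality. They are as follows.

| Position in $\mathbf y$ | Functional | Value on $-\dot U$ | Value on $U'$ |
|---|---|---|---|
| $\kappa+1$ | $g^{(\kappa)}(0)$ | $-\gamma'(a_0)$ | $-c_0$ |
| $\kappa+2i+1$, $1\le i<J$ | $g'(t_i)$ | $-c_i\dot t_i$ | $-c_i$ |
| $\kappa+2J$ | $g(t_J)$ | $c_J\dot t_J$ | $c_J$ |
| all others | | $0$ | $0$ |

Applying (2.3) to $M$ and to $M^+$, we obtain, for $1\le j\le J$,
$$w_j\dot t_j=\mu(t_j,0)\,\gamma'(a_0)+\sum_{i=1}^J\mu(t_j,t_i)\,c_i\,\dot t_i, \tag{4.4}$$
$$w_jt_j=\mu^+(t_j,0)\,c_0+\sum_{i=1}^J\mu^+(t_j,t_i)\,c_i. \tag{4.5}$$
Proposition 3.2 and (4.5) imply
$$w_j\sqrt{t_j}>\sum_{i=1}^J\mu(t_j,t_i)\,c_i\sqrt{t_i}. \tag{4.6}$$

Let $v=\max_i\dot t_i/\sqrt{t_i}$, which is positive because $\dot t_J=1$. Choose $j$ attaining this maximum. Then (4.4) and (4.6) give
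$$\mu(t_j,0)\,\gamma'(a_0)\ \ge\ v\Big\{w_j\sqrt{t_j}-\sum_{i=1}^J\mu(t_j,t_i)\,c_i\sqrt{t_i}\Big\}>0 .\qquad∎$$

The positivity of the coefficients in (4.4) is an analogue of Markov's monotonicity theorem for quadrature nodes. Inequality (4.6) says that the fastest sphere cannot owe all of its speed to the motion of the spheres.

### 4.3. Completing the proof of Theorem 1.1

**Lemma 4.3.** *Every sufficiently small $a>0$ is regular, with index $2$. The index is unbounded as $a\to\infty$.*

*Proof.* See Appendix C. ∎

If $a_0$ is regular, then (4.3) shows that all nearby $a$ are regular, with $G_a=\tilde G_a$.

Now let $a_0$ be critical, with index $n=2J+\kappa$. For $a$ slightly below $a_0$, Proposition 4.2 gives $\gamma(a)<0$. Such $a$ are regular and have index $n$.

Take $a$ slightly above $a_0$, so that $\gamma(a)>0$. Fix a small $\epsilon>0$ such that $U^{(\kappa+1)}<0$ on $[0,\epsilon]$ at $a_0$. By Propositions 2.1 and 4.1(A), $G_a$ has exactly one atom near each $t_j$, and all its other atoms lie in $[0,\epsilon]$. Let $N_0$ be the contribution of these other atoms to the index.

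They produce at least $N_0$ zeros of the score function in $[0,\epsilon]$, and Rolle's theorem allows at most $\kappa+1$. Weak continuity gives $N_0\ge\kappa$. If $N_0=\kappa$, then $G_a$ is a solution of (4.1) near $G_{a_0}$ with the same $J$ and $\kappa$. Local uniqueness would give $G_a=\tilde G_a$, contradicting (4.3). Hence $N_0=\kappa+1$, and the index is $n+1$. The atoms account for all the zeros in $[0,\epsilon]$, so $a$ is regular.

If $\kappa=0$, then $N_0=1$ means that the origin has become an atom. If $\kappa=1$, then $N_0=2$ means that the origin has been replaced by one positive atom. By weak continuity, the new mass in the first case, and the new radius in the second, tend to zero as $a\downarrow a_0$.

The critical values therefore form a closed set of isolated points, bounded away from zero. The index is constant between them, is left-continuous, and rises by one at each of them. By Lemma 4.3 it starts at $2$, and there are infinitely many critical values. Listing them in increasing order as $A_2^2/2,\ A_3^2/2,\dots$ proves Theorem 1.1. ∎

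**Corollary 4.4.** *For each $n\ge2$, the equations (4.1) together with $U^{(\kappa)}(0)=0$ have exactly one solution $(a,G)$ in which $G\ge0$ has index $n$. It has $a=A_n^2/2$.*

*Proof.* By Proposition 4.1, the solutions are exactly the pairs $(a,G_a)$ with $a$ critical. ∎

## 5. Discussion

We have determined the order and the nature of all changes in the support of the optimal input. Counting zeros confines every change to the origin, and translation invariance fixes its direction.

The intermediate results are also useful for computation. The usual optimality condition (2.2) involves a continuum of inequalities, and Proposition 4.1(B) replaces them by one. Corollary 4.4 shows that the equations for the $n$th threshold have no spurious solution with positive masses.

Our argument does not give the growth rate of $A_n$, nor does it show that every radius increases between thresholds. It also does not cover the least favorable prior for a bounded normal mean under squared error (Casella and Strawderman, 1981). In that problem the score function involves derivatives of $p$, and we have no analogue of (4.2).

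## Appendix A. Proof of Proposition 2.2

(A) Put $g(t)=e^tK\sigma(t)$, the value of $\sigma$ on $s\mapsto e^{-s}k(ts)$. By admissibility, its power series converges everywhere and can be differentiated term by term. Let $\mathcal L=t\,\partial_t^2+\nu\,\partial_t$. By (2.1), $\mathcal L\,k(ts)=s\,k(ts)$, so
$$Q(\mathcal L)g=e^tK(Q\sigma).$$
The right-hand side has no zeros. It therefore suffices to prove that $Z((\mathcal L-c)g)\ge Z(g)-1$ for every entire real $g$ and every $c\ge0$.

Let $\psi(t)=k(ct)>0$ and $W=g'\psi-g\psi'$. Rolle's theorem applied to $g/\psi$ gives $Z(W)\ge Z(g)-1$. Also,
$$\psi\,(\mathcal L-c)g=tW'+\nu W=t^{1-\nu}(t^\nu W)' .$$
This function vanishes at $0$ to the same order as $W$. Since $t^\nu W$ vanishes at $0$, Rolle's theorem shows that it has at least as many positive zeros as $W$. This proves (A).

(B) Apply (A) with a polynomial whose roots are the points where $g$ changes sign.

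(C) Shorten the list until the last functional at each remaining value has a nonzero coefficient. Let $Q$ be the product of $s-x$ over the shortened list, with one factor omitted. Then $Q\sigma$ is a nonzero multiple of a point mass, and (A) gives $Z(K\sigma)\le n-1$.

Since $M\sigma=K(\omega\,K\sigma\,m)$, part (B) gives $Z(M\sigma)\le n-1$. Hence $M[\mathbf y,\mathbf x]$ is nonsingular. Lists with distinct entries form a connected set, and the determinant is a positive Gram determinant when $\mathbf y=\mathbf x$. It is thus positive for all such lists. For lists with repetitions, it is a nonzero limit of these determinants divided by positive gaps, so it is positive too. ∎

## Appendix B. Proof of Proposition 3.2

Separate repeated entries by small gaps, and move entries at $0$ slightly to the right. Each determinant, divided by the gaps it contains, converges to its original value. The divisors are the same for $M$ and $M^+$. We may therefore assume that each list has $n$ distinct positive entries. With $M_1(t,t')=\sqrt{tt'}\,M^+(t,t')$, the claim becomes
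$$\big|(M[\mathbf y,\mathbf x]^{-1})_{ji}\big|\le\big|(M_1[\mathbf y,\mathbf x]^{-1})_{ji}\big|\qquad\text{for all }i,j. \tag{B.1}$$

### B.1. The case $d=1$

Write $t=r^2/2$ and $s=\rho^2/2$. Then $K$ and $\sqrt{ts}\,K^+$ equal $\frac12\{e^{-(r-\rho)^2/2}\pm e^{-(r+\rho)^2/2}\}$, respectively. Up to a common constant, $M$ and $M_1$ are therefore $\Lambda(r,r')\pm\Lambda(r,-r')$, where
$$\Lambda(r,r')=\int_{\mathbb R}e^{-(r-\rho)^2/2}\,\omega(\rho^2/2)\,e^{-(r'-\rho)^2/2}\,d\rho .$$
All ordered minors of the Gaussian kernel are positive (Karlin, 1968). By the Cauchy–Binet formula, the same is true of $\Lambda$.

Form the $2n\times2n$ matrix of $\Lambda$ on the ordered points $\pm\sqrt{2y_l}$ and $\pm\sqrt{2x_l}$. Its inverse has a checkerboard sign pattern. Let $E$ and $E'$ be the entries of the inverse at $(\sqrt{2x_j},\sqrt{2y_i})$ and $(\sqrt{2x_j},-\sqrt{2y_i})$. The positions $n+i$ and $n+1-i$ have opposite parity, so $EE'<0$.

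Restricting to even and to odd vectors shows that the two sides of (B.1) are $|E+E'|$ and $|E-E'|$, up to a common constant. This proves (B.1).

### B.2. The case $d\ge2$

We interpolate in the order of a Bessel function. For $\alpha\ge0$, put
$$q^\alpha_\tau(x,s)=\tau^{-1}e^{-(x+s)/\tau}I_\alpha(2\sqrt{xs}/\tau),\qquad B^\alpha(x,y)=\int_0^\infty q_1^\alpha(x,s)\,\omega(s)\,q_1^\alpha(s,y)\,ds .$$
Comparing power series, $M$ and $M_1$ equal $\Gamma(\nu)(xy)^{(1-\nu)/2}B^\alpha(x,y)$ with $\alpha=\nu-1\ge0$ and $\alpha=\nu$, respectively.

Up to scaling and positive factors, $q^\alpha_\tau$ is the kernel $K$ with parameter $\alpha+1$. Proposition 2.2 thus applies to it. In particular, the matrix $\mathbf B=[B^\alpha(y_l,x_{l'})]$ is invertible, and $b=(\mathbf B^{-1})_{ji}\ne0$. It suffices to show that $|b|$ is nondecreasing in $\alpha$.

**The derivative in $\alpha$.** Let $T$ be half the squared modulus of a planar Brownian motion, whose transition density is $q^0_\tau$. We use the following formula of Yor (1980):
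$$q^\alpha_\tau(x,s)=q^0_\tau(x,s)\;E\Big[\exp\Big(-\frac{\alpha^2}{4}\int_0^\tau\frac{dr}{T_r}\Big)\ \Big|\ T_0=x,\ T_\tau=s\Big]. \tag{B.2}$$
The kernels $q^\alpha_\tau$ form a symmetric sub-Markov semigroup and satisfy
$$\partial_\tau q=\partial_s(s\,\partial_sq)-\frac{\alpha^2}{4s}\,q. \tag{B.3}$$
Formula (B.2) gives $q^\alpha\le q^0$ and $|\partial_\alpha q^\alpha|\le q^0/\alpha$. Hence $B^\alpha$ is continuous for $\alpha\ge0$, and it may be differentiated under the integral for $\alpha>0$.

Fix $\alpha>0$ and drop it from the notation. Define
$$P_\tau(x,s)=q_\tau(x,s)\quad(0<\tau<1),\qquad P_\tau(x,s)=\int q_1(x,r)\,\omega(r)\,q_{\tau-1}(r,s)\,dr\quad(1<\tau\le2).$$
The product $P_\tau(x,s)P_{2-\tau}(y,s)$ extends continuously to $\tau=1$. By the semigroup property,
$$\int P_\tau(x,s)P_{2-\tau}(y,s)\,ds=B(x,y). \tag{B.4}$$
Differentiating (B.2) and using the Markov property, we find
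$$\partial_\alpha B(x,y)=-\frac\alpha2\int_0^2\!\!\int_0^\infty P_\tau(x,s)P_{2-\tau}(y,s)\,\frac{ds}{s}\,d\tau .$$

Let $\xi$ be the $i$th column and $\eta$ the $j$th row of $\mathbf B^{-1}$, so that $\xi_j=\eta_i=b$. Put
$$u(\tau,s)=\sum_l\xi_lP_\tau(x_l,s),\qquad v(\tau,s)=\sum_l\eta_lP_{2-\tau}(y_l,s),\qquad \Psi(\tau,s)=\frac1b\int_0^su(\tau,r)v(\tau,r)\,dr.$$
Since $\partial_\alpha b=-\eta\,(\partial_\alpha\mathbf B)\,\xi$, Fubini's theorem gives
$$\partial_\alpha\log|b|=\frac{\alpha}{2b}\int_0^2\!\!\int_0^\infty uv\,\frac{ds}s\,d\tau=\frac\alpha2\int_0^2\!\!\int_0^\infty\frac{\Psi(\tau,s)}{s^2}\,ds\,d\tau .$$
It remains to prove that $\Psi\ge0$.

**The zeros of $u$ and $v$ are simple.** By Proposition 2.2(B) and (C), $u(\tau,\cdot)$ has at most $n-1$ positive zeros, counted with multiplicity. On the other hand, $u(2,\cdot)$ vanishes at the $n-1$ points $y_l$ with $l\ne i$. By Proposition 2.2(B), $u(\tau,\cdot)$ must then change sign at least $n-1$ times. Its positive zeros are therefore simple. The same argument applies to $v$, and to the one-sided limits at $\tau=1$.

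**The boundary values of $\Psi$.** By (B.4) and Scheffé's lemma, $\Psi$ is continuous on $(0,2)\times[0,\infty]$, with $\Psi(\tau,0)=0$ and $\Psi(\tau,\infty)=1$.

As $\tau\to0$, the kernel $q_\tau(x,\cdot)$ concentrates at $x$, and $P_{2-\tau}(y,\cdot)\to B(y,\cdot)$ locally uniformly. Together with (B.4), this gives
$$P_\tau(x,\cdot)P_{2-\tau}(y,\cdot)-B(x,y)\,q_\tau(x,\cdot)\to0\quad\text{in }L^1 .$$
Since $\eta\mathbf B$ is the $j$th unit vector, it follows that $uv/b-q_\tau(x_j,\cdot)\to0$ in $L^1$. In the same way, $uv/b-q_{2-\tau}(y_i,\cdot)\to0$ in $L^1$ as $\tau\to2$. Thus the negative part of $\Psi$ tends to zero, uniformly in $s$, at both ends.

**There is no negative minimum.** If $\Psi$ took a negative value, it would attain its minimum at an interior point $(\tau_0,s_0)$. The product $uv$ would change sign at $s_0$. As all zeros are simple, exactly one of $u$ and $v$ would vanish there, and so $u_sv-uv_s\ne0$ at that point.

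For $\tau\ne1$, the function $u$ solves (B.3), and $v$ solves (B.3) with time reversed. Each is $s^{\alpha/2}$ times an entire function of $s$. Integrating $\partial_\tau(uv)=\partial_s\{s(u_sv-uv_s)\}$ from $0$ gives
$$b\,\partial_\tau\Psi=s\,(u_sv-uv_s). \tag{B.5}$$
If $\tau_0\ne1$, this contradicts $\partial_\tau\Psi(\tau_0,s_0)=0$.

Suppose that $\tau_0=1$. Since $\omega$ is smooth, interior parabolic regularity shows that $u$ and $v$ are smooth on $s>0$ up to $\tau=1$ from either side. Across $\tau=1$, $u$ is multiplied by $\omega$ and $v$ is divided by $\omega$. The two one-sided limits of (B.5) thus differ by $2s(\omega'/\omega)uv$, which vanishes at $s_0$. So $\partial_\tau\Psi(1,s_0)$ exists and is nonzero, again a contradiction.

Hence $\Psi\ge0$, and (B.1) follows. ∎

## Appendix C. Proof of Lemma 4.3

The measure $G_0$ has the form $w\delta_0$, and (3.1) gives $U'(0)=\nu wM^+(0,0)>0$ for it. By continuity, the score function of $G_a$ is strictly increasing on $[0,a]$ when $a$ is small. The only atom is then $a$, and $U(0)<0$.

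For the second claim, let $|G_a|$ denote the total mass, so that $|G_a|=\beta\Phi(G_a)$. By concavity, $F(u)\ge uF(1)=u/\beta$ on $[0,1]$. Comparing $G_a$ with the restriction of $m$ to $[0,a]$, we obtain
$$|G_a|\ge m([0,a])=a^\nu/\Gamma(\nu+1). \tag{C.1}$$

Suppose that the index stays bounded. Let $D(s)$ be the distance from $\sqrt s$ to the square roots of the atoms of $G_a$. Then $p\le|G_a|e^{-D^2}$ by (2.1), and $m\{D\le a^{1/4}\}=O(a^{\nu-1/4})$. Also $F\le1/\beta$, and $F(u)\le Cu^\lambda$ with $\lambda=\frac12\min(\beta,1)$. Splitting the integral that defines $\Phi$ at $D=a^{1/4}$ gives
$$|G_a|\le O(a^{\nu-1/4})+C\beta\,|G_a|^\lambda\int_{\{D>a^{1/4}\}}e^{-\lambda D^2}dm=O(a^{\nu-1/4})+o(|G_a|^\lambda).$$
This contradicts (C.1) for large $a$. ∎
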